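# A short proof of the Riesz energy formulas for zeros of elliptic polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** De la Torre and Marzo found the complete asymptotic expansion of the expected Riesz $s$-energy, $s<4$, of the zeros of a random elliptic polynomial, and its exact value for $s=2,0,-2,-4,\dots$. We give a short proof of their theorem. In a suitable variable, the density of pair distances is the second derivative of an elementary function. Two integrations by parts then give one integral from which every part of the theorem follows. The same identity proves their theorem on close pairs in a few lines.

## 1. Introduction

Let $a_0,\dots,a_N$ be independent standard complex Gaussian variables. Let $x_1,\dots,x_N\in\mathbb S^2$ be the stereographic images of the zeros of
$$P(z)=\sum_{k=0}^N a_k\sqrt{\binom Nk}\,z^k .$$
Put $E_s=\sum_{i\ne j}|x_i-x_j|^{-s}$ for $s\neq0$, and $E_0=-\sum_{i\ne j}\log|x_i-x_j|$.

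We write $\zeta(z,a)$ for the Hurwitz zeta function, $\psi=\Gamma'/\Gamma$, $\gamma$ for Euler's constant, $(z)_k=z(z+1)\cdots(z+k-1)$, and $H_n=1+\frac12+\dots+\frac1n$. The generalized Bernoulli polynomials enter through
$$\Big(\frac{t}{e^t-1}\Big)^{\alpha}e^{\alpha t/2}=\sum_{j\ge0}\beta_j(\alpha)\,t^{2j}\quad(|t|<2\pi),\qquad \beta_j(\alpha)=\frac{B_{2j}^{(\alpha)}(\alpha/2)}{(2j)!}. \tag{1}$$

**Theorem 1** (de la Torre–Marzo [2, Theorem 1.1]).

(i) *Fix $s<4$ with $s\ne0,2$, and an integer $m\ge1$. Put $r=s/2$. As $N\to\infty$,*
$$\mathbb E E_s=\frac{2^{1-s}}{2-s}N^2+\frac{\Gamma(1-r)}{2^{s+1}}\big[s(1+r)\,\Sigma_1+s(1-r)\,\Sigma_2\big]+O(N^{r+1-2m}),$$
*where*
$$\Sigma_1=\sum_{j=0}^{m-1}\beta_j(r)\,(1-r)_{2j}\,N^{r+1-2j}\,\zeta\Big(1-r+2j,\,1+\frac{2-r}{2N}\Big),$$
$$\Sigma_2=\sum_{j=0}^{m-1}\beta_j(r-1)\,(2-r)_{2j}\,N^{r-2j}\,\zeta\Big(2-r+2j,\,1+\frac{1-r}{2N}\Big).$$

(ii) *For all integers $N\ge1$ and $n\ge1$,*
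$$\mathbb E E_0=\Big(\frac12-\log2\Big)(N^2-N)-\frac{N\log N}2,$$
$$\mathbb E E_2=-\frac{N\pi}4\sum_{j=1}^{N-1}\frac jN\cot\frac{\pi j}N+\frac38(N^2-N),$$
$$\begin{aligned}\mathbb E E_{-2n}={}&4^nN^2\Big(\frac1{n+1}-\frac{n(n-1)}{n+1}-nH_{n+1}\Big)\\&+4^nnN\Big(-\gamma+\sum_{k=1}^{n+1}(-1)^k\binom{n+1}k\Big(\frac{n-1}{n+1}k+1\Big)\psi\Big(\frac kN\Big)\Big).\end{aligned}$$

### Previous work

Hannay [6] computed the two-point function of the zeros. The formula for $\mathbb E E_0$ is due to Armentano, Beltrán and Shub [1]. Zhong [10] and Zelditch–Zhong [9] obtained it up to $o(N)$. Feng and Zelditch [4] studied Riesz energies for the geodesic distance on Kähler manifolds, and on the sphere their result gives two terms for $0<s<2$.

The only proof of the full theorem that I know is that of [2]. It expands the cubed denominator of Hannay's formula in a series, and evaluates each term as a combination of twelve beta functions. It then reindexes the truncated sums, expands their boundary terms, and cancels the divergent parts using Fields' expansion of gamma quotients and the Euler–Maclaurin formula. The ranges $s<2$ and $2<s<4$ are finished separately. The cases $s=2$ and $s=0$ need two further limit computations with digamma sums.

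### What is new

The contribution is the proof. Define $t$ by $|x-y|^2=4(1-e^{-t})$. We show that, for every $N$, the expected density of ordered pairs in the variable $t$ is
$$N^2\,\frac{d^2}{dt^2}\Big(e^{-t}+\frac{4\sinh^2(t/2)}{e^{Nt}-1}\Big).$$
After integrating by parts, part (i) follows for all $s<4$ at once by inserting the definition (1) under an integral sign. The cases $s=0,2$ become integrals of rational functions. No beta sums, truncations, gamma-quotient asymptotics or Euler–Maclaurin summation are needed. As a by-product, Section 5 replaces the long coefficient-positivity argument for [2, Theorem 1.2] by the inequality $XY\le (X+Y)^2/4$.

The idea has a precedent. Forrester and Honner [5, §4.1] wrote the $N\to\infty$ scaling limit of the pair correlation as a second derivative, and used this to compute its low moments. The identity above is an exact finite-$N$ analogue. Moving derivatives from the pair correlation to a test function is also standard in variance computations [8]. Formula (7) below appears in [2], but there it comes only after the long series computation. Our evaluation of it at $s=-2n$ is essentially theirs.

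### Standard facts used

We use no result of [2], only the following textbook facts.

**(a)** The law of $\{x_1,\dots,x_N\}$ is rotation invariant [7, §2.3].

**(b)** The Kac–Rice formula [7, Corollary 3.4.2]. At distinct points $w,z$, the two-point intensity of the zeros with respect to planar area $dA$ is
$$\rho_2(w,z)=\frac{\Lambda_{11}\Lambda_{22}+|\Lambda_{12}|^2}{\pi^2\det K}.$$
Here $K$ is the covariance matrix of $(P(w),P(z))$, and $\Lambda$ is that of $(P'(w),P'(z))$ conditioned on $P(w)=P(z)=0$.

**(c)** The function $\zeta(z,a)$ is holomorphic in $(z,a)$ for $z\ne1$, $\Re a>0$ [3, §25.11]. For $\Re z>1$ and $\Re a>0$, the geometric series gives
$$\int_0^\infty\frac{t^{z-1}e^{-at}}{e^{Nt}-1}\,dt=\Gamma(z)N^{-z}\zeta\Big(z,1+\frac aN\Big).$$

**(d)** For $a>0$, $\displaystyle\int_0^1\frac{1-y^a}{1-y}\,dy=\gamma+\psi(a)+\frac1a$ [3, 5.9.16 and 5.5.2].

## 2. The pair density and the basic integral

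For $t>0$ put
$$u=1-e^{-t},\qquad v=e^t-1,\qquad b=\frac1{e^{Nt}-1},\qquad \Phi=uvb .$$
Note that $v=e^tu$ and $e^{Nt}b=1+b$. Define $t_{ij}$ by $|x_i-x_j|^2=4u(t_{ij})$.

**Lemma 2.** *For every measurable $F\ge0$,*
$$\mathbb E\sum_{i\ne j}F(t_{ij})=\int_0^\infty F(t)\,p(t)\,dt,\qquad\text{where } p=N^2(e^{-t}+\Phi'').$$
*Moreover, $p(t)=O(t)$ as $t\to0$.*

*Proof.* The rotation-invariant measure $(1+|w|^2)^{-2}dA(w)$ has mass $\pi$. By (a), we may therefore place the first point of the pair at $0$, at the cost of a factor $\pi$. For the pair $(0,z)$ we have $|z|^2=v$, so the radial area element is $\pi e^t\,dt$. Thus the density is $p=\pi^2e^t\rho_2(0,z)$ with $z=\sqrt v$.

The covariance kernel of $P$ is $(1+z\bar w)^N$, so $\det K=1/b$. Conditioning on $P(0)=0$ deletes $a_0$. After this, $(P'(0),P'(z),P(z))$ has covariance matrix
$$\begin{pmatrix}N&N&Nz\\ N&N(1+Nv)e^{(N-2)t}&Nze^{(N-1)t}\\ Nz&Nze^{(N-1)t}&1/b\end{pmatrix}.$$
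Conditioning also on $P(z)=0$ takes the Schur complement of the last entry:
$$\Lambda=N\begin{pmatrix}X&-Y\\-Y&e^{(N-2)t}X\end{pmatrix},\qquad X=1-Nvb,\quad Y=Nu(1+b)-1. \tag{2}$$
Now (b) gives Hannay's formula in the form
$$p/N^2=e^{-t}(1+b)X^2+e^tb\,Y^2 .$$
As $t\to0$ we have $X,Y=O(t)$ and $b=O(1/t)$, so $p=O(t)$. Expanding the two squares gives
$$p/N^2=e^{-t}+(e^t+e^{-t})\,b-2(u+v)\,Nb(1+b)+uv\,N^2b(1+b)(1+2b).$$
Let $h=uv=e^t-2+e^{-t}$. Then
$$h'=u+v,\qquad h''=e^t+e^{-t},\qquad b'=-Nb(1+b),\qquad b''=N^2b(1+b)(1+2b).$$
Hence $p/N^2=e^{-t}+h''b+2h'b'+hb''=e^{-t}+(hb)''$. ∎

The density $p$ is nonnegative, has mass $N(N-1)$, and is $O(t)$ at $0$. Therefore
$$M(r)=\int_0^\infty u^{-r}p\,dt$$
is holomorphic for $\Re r<2$. Since $|x_i-x_j|=2u(t_{ij})^{1/2}$,
$$\mathbb E E_{2r}=4^{-r}M(r)\quad(r<2,\ r\ne0),\qquad \mathbb E E_0=\tfrac12M'(0)-N(N-1)\log2. \tag{3}$$

**Lemma 3.** *For $N\ge1$ and $\Re r<0$,*
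$$M(r)=\frac{N^2}{1-r}+N^2\int_0^\infty\frac{r(1+r)\,e^{-t}u^{-r}+r\,u^{1-r}}{e^{Nt}-1}\,dt. \tag{4}$$

*Proof.* Let $f=u^{-r}$. Since $u'=e^{-t}$, we have $\int_0^\infty fe^{-t}\,dt=1/(1-r)$.

With $q=e^{-t}$, the function $\Phi=q^{N-1}(1-q)/(1+q+\dots+q^{N-1})$ is smooth in $q\in[0,1]$. So $\Phi=O(u)$ and $\Phi'(t)=O(e^{-t})$ on $(0,\infty)$. Hence $f\Phi'-f'\Phi=O(e^{-t}u^{-\Re r})$ vanishes at both ends, and
$$\int_0^\infty f\Phi''\,dt=\int_0^\infty f''\Phi\,dt.$$
Substituting $\Phi=e^tu^2b$ and $f''=r(1+r)e^{-2t}u^{-r-2}+re^{-t}u^{-r-1}$ gives (4). ∎

## 3. Proof of Theorem 1(i)

The left side of (1) equals $t^\alpha e^{-\alpha t/2}u^{-\alpha}$. So for $\Re\alpha<2$ and all $t>0$,
$$u^{-\alpha}=e^{\alpha t/2}\sum_{j=0}^{m-1}\beta_j(\alpha)\,t^{2j-\alpha}+R_\alpha(t),\qquad |R_\alpha(t)|\le C\,t^{2m-\Re\alpha}e^{t}, \tag{5}$$
with $C$ locally uniform in $\alpha$. For $t\le1$ this bound is Taylor's theorem. For $t\ge1$ it holds separately for $u^{-\alpha}$ and for each of the $m$ explicit terms.

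Let $N\ge2$ and $\Re r<0$. Insert (5) into (4), with $\alpha=r$ and $\alpha=r-1$. Integrate the explicit terms by (c), taking
$$(z,a)=\Big(1-r+2j,\frac{2-r}2\Big)\quad\text{and}\quad(z,a)=\Big(2-r+2j,\frac{1-r}2\Big)$$
respectively. The two values of $\Gamma(z)$ are $\Gamma(1-r)(1-r)_{2j}$ and $\Gamma(1-r)(1-r)(2-r)_{2j}$. We obtain the exact identity
$$\begin{aligned}M(r)={}&\frac{N^2}{1-r}+\Gamma(1-r)\big[r(1+r)\Sigma_1+r(1-r)\Sigma_2\big]\\&+N^2\int_0^\infty\frac{r(1+r)e^{-t}R_r(t)+rR_{r-1}(t)}{e^{Nt}-1}\,dt.\end{aligned} \tag{6}$$

For $\Re\alpha<2$ we have $2m-\Re\alpha>0$, so by (5) and scaling,
$$\int_0^\infty\frac{|R_\alpha(t)|}{e^{Nt}-1}\,dt\le C\int_0^\infty\frac{t^{2m-\Re\alpha}}{e^{(N-1)t}-1}\,dt=O(N^{\Re\alpha-2m-1}).$$
The convergence is locally uniform in $\alpha$. Thus the last term of (6) is holomorphic on the whole half-plane $\Re r<2$, and for each fixed $r$ there it is $O(N^{\Re r+1-2m})$.

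The other terms of (6) are holomorphic on the connected set $\{\Re r<2\}\setminus\{0,1\}$, using (c) for $\Sigma_1$ and $\Sigma_2$. By the identity theorem, (6) holds on this set for each $N\ge2$. Take $r=s/2$ and multiply by $2^{-s}$. By (3), this is (i). ∎

## 4. Proof of Theorem 1(ii)

In the variable $q=e^{-t}$, formula (4) reads
$$M(r)=\frac{N^2}{1-r}+Nr\int_0^1(1+rq)(1-q)^{-r}\,\frac{Nq^{N-1}}{1-q^N}\,dq\qquad(\Re r<0). \tag{7}$$

**The case $s=-2n$.** By the binomial theorem, $(1-nq)(1-q)^n=1+\sum_{k=1}^{n+1}c_kq^k$ with
$$c_k=(-1)^k\Big[\binom nk+n\binom n{k-1}\Big]=(-1)^k\binom{n+1}k\Big(\frac{n-1}{n+1}k+1\Big).$$
Setting $q=1$ gives $\sum c_k=-1$, so this polynomial equals $-\sum c_k(1-q^k)$. Put $r=-n$ and $y=q^N$ in (7), and use (d):
$$M(-n)=\frac{N^2}{n+1}+nN\sum_{k=1}^{n+1}c_k\Big(\gamma+\psi\Big(\frac kN\Big)+\frac Nk\Big).$$
Multiplied by $4^n$, this is the stated formula, because $\sum c_k=-1$ and
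$$\sum_{k=1}^{n+1}\frac{c_k}k=\int_0^1\Big(\frac{(1-q)^n-1}q-n(1-q)^n\Big)dq=-H_n-\frac n{n+1}=-H_{n+1}-\frac{n-1}{n+1}.$$

**The case $s=0$.** Let $\omega$ run over the $N$th roots of unity other than $1$, and put
$$L(q)=\frac d{dq}\log(1+q+\dots+q^{N-1})=\frac1{1-q}-\frac{Nq^{N-1}}{1-q^N}=\sum_\omega\frac1{q-\omega}.$$
This function is smooth on $[0,1]$, with $L(1)=(N-1)/2$ and $\int_0^1L\,dq=\log N$.

In degree one there are no pairs, so the right side of (7) vanishes for $N=1$. Subtracting $N$ times that vanishing expression from (7) gives
$$M(r)=\frac{N(N-1)}{1-r}-Nr\int_0^1(1+rq)(1-q)^{-r}L(q)\,dq. \tag{8}$$
Both sides are holomorphic for $\Re r<1$, so (8) holds there. Hence $M'(0)=N(N-1)-N\log N$, and (3) gives the formula for $\mathbb E E_0$.

**The case $s=2$.** In (8), subtract from $(1+rq)L(q)$ its value $(1+r)(N-1)/2$ at $q=1$, and integrate this constant separately. Since $1-r(1+r)/2=(1-r)(1+r/2)$, we get
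$$M(r)=N(N-1)\Big(1+\frac r2\Big)+Nr\int_0^1(1-q)^{1-r}\Big[rL(q)-(1+r)\frac{L(q)-L(1)}{1-q}\Big]dq .$$
The bracket is smooth on $[0,1]$, so both sides are holomorphic for $\Re r<2$, and we may set $r=1$.

The root $\omega=e^{2i\theta}$, $0<\theta<\pi$, then contributes to the integral the amount
$$\Big(1-\frac2{1-\omega}\Big)\int_0^1\frac{dq}{q-\omega}=-i\cot\theta\cdot\operatorname{Log}(1-\bar\omega),$$
where Log is the principal logarithm. Since $1-\bar\omega=2\sin\theta\,e^{i(\pi/2-\theta)}$, the real part of this contribution is $(\pi/2-\theta)\cot\theta$. Sum over $\theta_j=\pi j/N$, $1\le j<N$. The integral is real and $\sum_j\cot\theta_j=0$, so
$$M(1)=\frac32N(N-1)-N\sum_{j=1}^{N-1}\theta_j\cot\theta_j .$$
Dividing by $4$ gives the formula for $\mathbb E E_2$. This completes the proof of Theorem 1. ∎

## 5. A by-product: close pairs

This section is not needed for Theorem 1. It recovers [2, Theorem 1.2], with the exact formula in factored form.

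**Corollary 4.** *Let $G(\delta)=\#\{i<j:|x_i-x_j|\le\delta\}$ for $0<\delta<2$. Evaluate $X$ and $Y$ of (2) at the $t$ for which $u=\delta^2/4$. Then*
$$\mathbb E\,G(\delta)=\frac N2XY\le\frac{N^3\delta^4}{128}.$$
*If $N\to\infty$ and $\delta=o(N^{-1/2})$, then $\mathbb E\,G(\delta)\sim N^3\delta^4/128$.*

*Proof.* We have $\Phi'=(u+v)b-Nuvb(1+b)$ and $\Phi'(0)=1/N$. So Lemma 2 gives
$$2\,\mathbb E\,G(\delta)=\int_0^tp=N(Nu+N\Phi'-1)=NXY.$$
From
$$X=1-\frac N{\sum_{k=0}^{N-1}e^{kt}},\qquad Y=\frac N{\sum_{k=0}^{N-1}e^{-kt}}-1$$
we see that $X,Y\ge0$. Also $X+Y=Nu-N(v-u)b\le Nu$. Hence $XY\le N^2u^2/4$, which is the inequality. It extends to $\delta=2$ by continuity.

When $Nt\to0$, the same two expressions show that $X$ and $Y$ both equal $\frac12(N-1)t\,(1+O(Nt))$. Since $t\sim\delta^2/4$, the asymptotic formula follows. ∎
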